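# Sets with square differences in function fields

Claude

*Autonomous unpublished manuscript*

## Introduction

A finite subset $\{x_1,\dots,x_N\}$ of a field is called a *square set* if, up to sign, all differences $x_i-x_j$ are squares. Euler [Eu] constructed square sets of four integers. It is natural to ask how large such a set can be. This question is studied in [Gy]. For the companion question of Erdős about sums, and for the bounds that follow from Lang's conjectures, we refer to [SS].

Square sets of $n-1$ elements are parametrized by a smooth projective variety $Y_n$ of dimension $n-3$. It is the Kummer covering of exponent two of $\overline M_{0,n}$, in the sense of Hirzebruch [Hi], and it is of general type for $n\ge6$. The conjectures of Green–Griffiths and Lang [GG, La] therefore predict that its rational curves, its elliptic curves and its entire curves lie in a proper subvariety. These curves correspond to square sets of rational, elliptic and meromorphic functions. We call such a set *trivial* if $x_i=c_iu+v$ with constants $c_i\in\mathbb C$.

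Several papers treat neighbouring problems.

- Vojta [Vo2] and Garcia-Fritz [GF] determine the curves of small genus on surfaces defined by squareness conditions. There the conditions are indexed by constants, whereas here all the $x_i$ may vary.
- Darondeau and Rousseau [DR] treat Kummer coverings of generic arrangements with large exponent.
- Nadel [Na] and Brunebarbe [Br] prove hyperbolicity for Siegel modular varieties of high level. Square sets belong to level four, where the Siegel modular varieties contain rational curves.

We know of no earlier absolute bound for the size of a non-trivial square set, even in $\mathbb C(t)$.

In this paper we show that *a square set of six elements in a complex function field of genus at most one is trivial*. The number six is best possible. For genus $g\ge2$ we bound the height by an explicit multiple of $g-1$ (Theorem 6.1). We also show that *a square set of seven meromorphic functions on $\mathbb C$ is trivial* (Theorem 6.2). As a consequence, Lang's geometric conjecture holds for $Y_n$ for all $n\ge7$, and the Green–Griffiths–Lang conjecture holds for all $n\ge8$. In both cases the exceptional set lies in the boundary (Theorem 6.3).

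The algebraic result rests on the orbifold Bogomolov–Miyaoka–Yau inequality. Its use for height inequalities goes back to Parshin, Vojta [Vo1] and Tan [Ta]. What is needed here is a suitable choice of weights on the marked sections and on certain components of fibres. The analytic result uses the periods of cyclic coverings of the line [DM, Mc]. We take minors of the differentials of three period maps. None of the three resulting estimates suffices by itself, but a suitable product of them does.

Three questions are not decided here: whether $\mathbb C(t)$ contains a non-trivial square set of five elements, whether there is one of six meromorphic functions, and the original question for integers.

## 1. The Kummer covering

For the following facts on $\overline M_{0,n}$ we refer to [Ke, KM]. The boundary $B$ is a normal crossing divisor with components $\delta_S=\delta_{S^c}$, where $S\subset\{1,\dots,n\}$ and $2\le|S|\le n-2$. For $2\le s\le n/2$ let $B_s$ be the union of the $\delta_S$ with $|S|=s$. The sum $\psi$ of the $n$ cotangent classes satisfies
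$$\psi=K_{\overline M_{0,n}}+2B=\sum_s\frac{s(n-s)}{n-1}B_s. \tag{1}$$
Each cross-ratio is a morphism to $\overline M_{0,4}=\mathbb P^1$. The pull-back of the boundary point $ij|kl$ is the reduced sum of the $\delta_S$ that separate $i,j$ from $k,l$.

Let $Y_n$ be the normalization of $\overline M_{0,n}$ in the field generated by the square roots of all cross-ratios. Its *boundary* is the inverse image of $B$.

**1.1 Lemma.** *Locally, $Y_n\to\overline M_{0,n}$ is obtained by extracting a square root of the equation of each boundary component. The variety $Y_n$ is smooth, and it is of general type for $n\ge6$.*

*Proof.* The components $\delta_S$ through a given point correspond to the edges of its dual tree. All vertices have valence at least three. So for each edge there are $i,j,k,l$ such that this edge is the only one separating $i,j$ from $k,l$. Hence $\delta_S$ has a local equation $t_S$ which is a cross-ratio. Every other cross-ratio is a unit times a Laurent monomial in the $t_S$. This gives the local description and the smoothness.

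By (1), the canonical class of $Y_n$ is the pull-back of
$$\sum_s\Bigl(\frac{s(n-s)}{n-1}-\frac32\Bigr)B_s .$$
For $n\ge6$ all coefficients are positive, and $B$ supports an ample divisor. ∎

Let $C$ be a compact Riemann surface or the complex plane, and let $K$ be its field of meromorphic functions. A square set $x_1,\dots,x_{n-1}\in K$, together with $x_n=\infty$, defines a holomorphic map
$$f:C\longrightarrow\overline M_{0,n}$$
whose image is not contained in $B$. This map is constant if and only if the set is trivial. All cross-ratios are squares, so $f$ lifts to $Y_n$. By Lemma 1.1, *all multiplicities of the divisors $f^*\delta_S$ are even*.

Conversely, a map $C\to Y_n$ whose image is not contained in the boundary gives functions $x_i$ such that all quotients $(x_i-x_k)/(x_j-x_k)$ are squares. After division by $x_1-x_2$ they form a square set.

**1.2 Example.** The field $\mathbb C(\sqrt t,\sqrt{t-1},\sqrt{t+1})$ has degree $8$ over $\mathbb C(t)$ and is ramified to order two over four points. So its genus is one. It contains the non-trivial square set
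$$\{0,\ 1,\ -1,\ t,\ -t\}.$$

## 2. The orbifold inequality

Let $X$ be a normal projective surface and let $D=\sum a_iD_i$ be a $\mathbb Q$-divisor with $0\le a_i\le1$. We assume that near each point $x$ the pair $(X,D)$ is the quotient of
$$\bigl(\mathbb C^2,\ a\{u=0\}+b\{v=0\}\bigr)$$
by a cyclic diagonal group of order $m$ acting freely outside the origin. Such a pair is log canonical. We give $x$ the weight $(1-a)(1-b)/m$. The orbifold Euler number $e_{\rm orb}(X,D)$ is the topological Euler number of $X$ counted with these weights.

We use the following special case of [Ln, Theorem 0.1].

**2.1 Theorem (Langer).** *If a multiple of $K_X+D$ is linearly equivalent to an effective divisor, then*
$$(K_X+D)^2\le3\,e_{\rm orb}(X,D).$$

## 3. Seven points

In this section $C$ is a compact Riemann surface of genus $g\ge1$, and $f:C\to\overline M_{0,7}$ is a morphism whose image is not contained in $B$. We put $b_s=\deg f^*B_s$ for $s=2,3$.

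Let $\pi:X\to C$ be the associated family of stable curves. We denote its relative dualizing sheaf by $\omega$, its seven disjoint sections by $\sigma_i$, and their sum by $\sigma$.

A node $q$ of a fibre has *type* $2$ or $3$, according as it divides the marked points into $2+5$ or $3+4$. Near $q$ the surface has the equation $uv=t^{m_q}$, where $m_q$ is the multiplicity of the corresponding $f^*\delta_S$ at $\pi(q)$. This is a cyclic quotient singularity of order $m_q$. We write $\sum_{(s)}$ for a sum over the nodes of type $s$, so that $b_s=\sum_{(s)}m_q$.

A node $q$ of type $2$ lies on a component $E_q$ of the fibre which contains two marked points and no other node. The curves $E_q$ are pairwise disjoint. We use the divisor
$$D=\frac34\,\sigma+\sum_{(2)}E_q .$$
The pair $(X,D)$ has the local form required in Sect. 2.

**3.1 Lemma.** *We have*
$$\begin{aligned}
(K_X+D)^2&=\frac{13}{2}(2g-2)+\frac9{16}b_2+\frac78b_3+\sum_{(2)}\Bigl(1-\frac1{m_q}\Bigr),\\
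e_{\rm orb}(X,D)&=\frac{13}4(2g-2)+\sum_{(2)}\frac12+\sum_{(3)}\frac1{m_q}.
\end{aligned}$$

*Proof.* Noether's formula gives $\omega^2=-b_2-b_3$. Adjunction and (1) give
$$\omega\cdot\sigma=-\sigma^2=\deg f^*\psi=\tfrac53b_2+2b_3.$$
So the class $L=\omega+\frac34\sigma$ satisfies
$$L^2=\tfrac{15}{16}\bigl(\tfrac53b_2+2b_3\bigr)-b_2-b_3=\tfrac9{16}b_2+\tfrac78b_3 .$$
Its degree is $13/4$ on a fibre and $1/2$ on $E_q$. The curve $E_q$ meets the rest of its fibre with intersection number $1/m_q$, hence $E_q^2=-1/m_q$. The first formula now follows from
$$K_X+D=L+\pi^*K_C+\sum_{(2)}E_q.$$

We compute the Euler number fibre by fibre. A smooth fibre has weighted Euler number $2-7\cdot\frac34=-\frac{13}4$.

A singular fibre with its nodes removed has ordinary Euler number $2$. So it too would contribute $-\frac{13}4$ if the $E_q$ were absent from $D$. In that count $E_q\setminus\{q\}$ contributes $-1+2\cdot\frac14=-\frac12$. But all points of $E_q$, including $q$, actually have weight $0$. Thus a node of type $2$ adds $\frac12$.

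A node of type $3$ does not lie on $D$ and adds $1/m_q$. Since $C$ has Euler number $2-2g$, we obtain the second formula. ∎

**3.2 Proposition.** *If $m_q\ge2$ for all nodes $q$, then*
$$b_2+2b_3\le104\,(g-1).$$

*Proof.* For $i\ne j$ the sheaf $\omega(\sigma_i+\sigma_j)$ has a non-zero section, namely the relative differential with residues $1$ and $-1$ along $\sigma_i$ and $\sigma_j$. Averaging over all pairs, we see that a multiple of $\omega+\frac27\sigma$ is effective. Since $g\ge1$ and $D\ge\frac27\sigma$, the same holds for $K_X+D$.

Theorem 2.1 and Lemma 3.1 give
$$\sum_{(2)}\Bigl(\frac9{16}m_q-\frac12-\frac1{m_q}\Bigr)+\sum_{(3)}\Bigl(\frac78m_q-\frac3{m_q}\Bigr)\le\frac{13}4(2g-2).$$
For $m\ge2$ we have $\frac12+\frac1m\le\frac m2$ and $\frac3m\le\frac{3m}4$. So the left-hand side is at least $\frac1{16}b_2+\frac18b_3$. ∎

## 4. Periods of eight points

For distinct $x_1,\dots,x_8\in\mathbb C$ we consider the smooth projective curve
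$$y^8=F(z),\qquad F(z)=\prod_{i=1}^8(z-x_i).$$
For $1\le k\le7$ let $V_k$ be the space spanned by the holomorphic differentials
$$z^j\,dz/y^k,\qquad 0\le j\le k-2. \tag{2}$$
Up to a constant factor, the square of the Hodge norm of $P(z)\,dz/y^k$ is
$$\|P\|_k^2=\int_{\mathbb C}|P|^2\,|F|^{-k/4}\,dA .$$

The spaces $H_k=V_k\oplus\overline{V_{8-k}}$ are the eigenspaces of the covering group in the first cohomology. They form complex variations of Hodge structure of rank six [DM, Mc]. We use only $k=2,3,4$. The signatures are $(1,5)$, $(2,4)$ and $(3,3)$.

Let $G_k$ be the Gram determinant of the basis (2). We put
$$h_k=G_k\,|\Delta|^{k(k-1)/28},\qquad \Delta=\prod_{i<j}(x_i-x_j).$$
This is a positive function on $M_{0,8}$, as one checks on generators of the Möbius group.

- Translations change neither $G_k$ nor $\Delta$.
- The substitution $x_i\mapsto\lambda x_i$ multiplies $G_k$ by $|\lambda|^{-k(k-1)}$ and $|\Delta|$ by $|\lambda|^{28}$.
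- The substitution $x_i\mapsto1/x_i$ multiplies $G_k$ by $|\prod x_i|^{k(k-1)/4}$ and $|\Delta|$ by $|\prod x_i|^{-7}$.

Now let the $x_i$ depend holomorphically on a variable $t$. Differentiation with the Gauss–Manin connection gives the differential of the period map,
$$\theta_k:V_k\longrightarrow H_k/V_k .$$
We measure $\theta_k$ and its exterior powers by the Hilbert–Schmidt norms belonging to the Hodge metrics. A holomorphic family of Möbius transformations lifts locally to the covering curves. Hence these norms depend only on the induced map to $M_{0,8}$. We abbreviate $\partial^2/\partial t\,\partial\bar t$ by $\partial\bar\partial$.

The next lemma is the usual local form of the Arakelov inequality. We include the argument because the constants matter.

**4.1 Lemma.** *Assume that the map to $M_{0,8}$ is not constant. Then the generic rank $r_k$ of $\theta_k$ is positive, and*
$$\partial\bar\partial\log h_k=-\|\theta_k\|^2,\qquad
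\partial\bar\partial\log\|\Lambda^{r_k}\theta_k\|\ge\|\theta_k\|^2 .$$
*The inequality holds wherever $\Lambda^{r_k}\theta_k\neq0$.*

*Proof.* The space $H_k/V_k$ is dual to $V_{8-k}$. Viewed as a bilinear form, $\theta_k$ pairs the product of two differentials with the Kodaira–Spencer class. The products span the space of the $z^jdz^2/F$, $0\le j\le4$, which is the cotangent space of $M_{0,8}$. Hence $r_k>0$.

By Griffiths' formula [Gr], the curvature of $V_k$ is $\theta_k^*\theta_k$ and that of $H_k/V_k$ is $-\theta_k\theta_k^*$. Taking the trace of the former gives the first equation, since $\log|\Delta|$ is harmonic.

At a point where $\theta_k$ has rank $r=r_k$, choose orthonormal bases in which it is diagonal. Then $\Lambda^r\theta_k$ has a single non-zero entry. It is an eigenvector, with eigenvalue $-2\|\theta_k\|^2$, of the curvature of $\Lambda^rV_k^*\otimes\Lambda^r(H_k/V_k)$. It is also a holomorphic section of this bundle. Therefore $\partial\bar\partial\log\|\Lambda^r\theta_k\|^2\ge2\|\theta_k\|^2$. ∎

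## 5. Estimates at the boundary

We fix a boundary point of $\overline M_{0,8}$. Its dual tree has a vertex at which every branch carries at most four marked points. For each edge we consider the set $S$ of marked points on the side away from this vertex, and we call it a *cluster*. Then $2\le|S|\le4$, and two clusters are nested or disjoint.

We use a coordinate on the chosen component for which $\infty$ is not a special point. Near the boundary point the marked points are then holomorphic functions $x_i$ with
$$x_i-x_j=\text{unit}\cdot\prod_{S\ni i,j}t_S, \tag{3}$$
where $t_S$ is a local equation of $\delta_S$. We may assume $|t_S|<1$.

We put
$$e_k(s)=\max\Bigl(0,\frac{ks}4-2\Bigr),\qquad \gamma_k(s)=\frac{k(k-1)}{28}\binom s2-e_k(s).$$
The following table lists these numbers for $s=2,3,4$, and defines further numbers $\nu_k(s)$.

| $k$ | $28\gamma_k(2),\ 28\gamma_k(3),\ 28\gamma_k(4)$ | $\nu_k(2),\ \nu_k(3),\ \nu_k(4)$ |
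|---|---|---|
| $2$ | $2,\ 6,\ 12$ | $0,\ \frac12,\ 1$ |
| $3$ | $6,\ 11,\ 8$ | $\frac12,\ \frac32,\ 0$ |
| $4$ | $12,\ 8,\ 16$ | $1,\ 0,\ 1$ |

The numbers $\gamma_k(s)/2$ are the boundary coefficients of the class of $\det V_k$, see [Fe]. We need a metric form of this, which we prove directly.

**5.1 Lemma.** *For every $\varepsilon>0$ we have, near the boundary point,*
$$h_k=O\Bigl(\prod_S|t_S|^{\gamma_k(|S|)-\varepsilon}\Bigr).$$
*In particular, $h_k$ is bounded on $M_{0,8}$.*

*Proof.* Let $J$ be a set of at most $k-2$ indices and put $P_J=\prod_{j\in J}(z-x_j)$. We first show
$$\|P_J\|_k^2=O\Bigl(\bigl(1+\sum_S\bigl|\log|t_S|\bigr|\bigr)\prod_{S\cap J=\emptyset}|t_S|^{-e_k(|S|)}\Bigr). \tag{4}$$

It suffices to integrate over the region where a given $x_i$ is the nearest of the eight points. With $\rho=|z-x_i|$ we have there
$$|z-x_j|\asymp\max(\rho,|x_i-x_j|).$$
The part $\rho\ge1$ gives a bounded contribution, since the integrand is $O(\rho^{-4})$.

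Let $S_1\supset\dots\supset S_l$ be the clusters containing $i$. Put $\rho_0=1$ and $\rho_p=|t_{S_1}\cdots t_{S_p}|$. By (3), the remaining part is $O\bigl(\int_0^1\varphi(\rho)\,d\rho/\rho\bigr)$ for the following continuous function $\varphi$ with $\varphi(1)=1$. On $[\rho_p,\rho_{p-1}]$ it is a constant times $\rho$ to the power
$$2+2|J\cap S_p|-k|S_p|/4,$$
and on $(0,\rho_l]$ it is a constant times a power of $\rho$ with exponent at least $1$.

The integral is therefore at most $(1+|\log\rho_l|)\max\varphi$. Since $k|S_p|/4\le4$, the displayed exponent can be negative only if $J\cap S_p=\emptyset$, and then it equals $-e_k(|S_p|)$. This proves (4).

The clusters with at least three elements form at most two chains under inclusion. So there are indices $a,b$ such that $x_a-x_b$ is a unit and each of these clusters contains $a$ or $b$. For $k=2,3,4$ respectively, we use the bases
$$1;\qquad z-x_a,\ z-x_b;\qquad z-x_a,\ z-x_b,\ (z-x_a)(z-x_b).$$
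They differ from the monomial bases by matrices whose determinants are units. A cluster with $e_k(|S|)>0$ has at least three elements, so it is disjoint from at most one of the index sets $J$ that occur.

Hadamard's inequality and (4) now give
$$G_k=O\Bigl(\prod_S|t_S|^{-e_k(|S|)-\varepsilon}\Bigr).$$
By (3) we have $|\Delta|\asymp\prod_S|t_S|^{\binom{|S|}2}$, and the estimate follows. Boundedness follows from $\gamma_k(s)>0$ and the compactness of $\overline M_{0,8}$. ∎

Next let $f$ be a holomorphic map from a small disc to $\overline M_{0,8}$ which sends $t=0$ to the chosen boundary point and the punctured disc to $M_{0,8}$. We denote by $m_S$ the order of $t_S\circ f$ at $0$.

**5.2 Lemma.** *If all $m_S$ are even, then for every $r\ge1$*
$$\|\Lambda^r\theta_k\|=O\bigl(|t|^{-\sum_S\nu_k(|S|)}\bigr).$$

*Proof.* By (3), the local monodromy is $T=\prod_S T_S^{m_S}$, where the $T_S$ are the commuting full twists around the clusters. We recall how they act (compare [DM, Mc]).

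The space $H_k$ is the first cohomology of a rank one local system on $\mathbb P^1\setminus\{x_1,\dots,x_8\}$ with local monodromy $\alpha=e^{\pm2\pi ik/8}$. The twist $T_S$ is supported on an annulus. Its lift to the local system is the identity outside the annulus and multiplication by $\alpha^{\pm|S|}$ inside. There are two cases.

- If $\alpha^{|S|}\ne1$, the annulus has no cohomology. By Mayer–Vietoris, $T_S$ acts as $\alpha^{\pm|S|}$ on a subspace of dimension $|S|-1$ and as the identity on a complement.
- If $\alpha^{|S|}=1$, then $T_S-1$ factors through the one-dimensional first cohomology of the annulus, on which $T_S$ acts trivially. So $T_S$ is unipotent and $T_S-1$ has rank at most one.

We realize the period domain as the set of matrices $P$ of operator norm less than one. The Schwarz lemma always gives $\|\theta_k\|=O(|t|^{-1})$.

If $T^e=1$, then $P$ is a bounded holomorphic function of $u=t^{1/e}$. It extends to $u=0$, and by the maximum principle $P(0)$ lies in the domain. Hence
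$$T^e=1\quad\Longrightarrow\quad\|\theta_k\|=O(|t|^{1/e-1}). \tag{5}$$

*The case $k=2$.* Only $r=1$ occurs. If there is a cluster of size four, the Schwarz lemma suffices. Otherwise $T^2=1$, since $\alpha=\pm i$ and the $m_S$ are even. If there is also no cluster of size three, then $T=1$. In both cases (5) gives the claim.

*The case $k=3$.* Here $r\le2$. The factor $T_S^{m_S}$ is trivial for $|S|=4$ and has order dividing four for $|S|=3$. For $|S|=2$ it is trivial or a reflection of order two.

If there is a cluster of size three, (5) gives the bound $|t|^{-3/2}$ for $\Lambda^r\theta_3$. Otherwise $T^2=1$ and we get the bound $|t|^{-1}$, which suffices if there are at least two clusters of size two. If $T=1$, then $\theta_3$ is bounded.

It remains to treat the case that $T$ is a single reflection. It preserves the Hodge decomposition at $u=0$, so its $(-1)$-eigenline lies in one of the two summands. In adapted orthonormal bases, $P(0)=0$, and $P(-u)$ arises from $P(u)$ by changing the sign of one row or one column. All other entries of $P$ are therefore holomorphic in $t$. So every minor of $dP/dt$ is $O(|t|^{-1/2})$, as required.

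*The case $k=4$.* Now $H_4$ is the cohomology of the hyperelliptic curve $w^2=F(z)$. The factors $T_S^{m_S}$ with $|S|=3$ are trivial. So $T$ is unipotent, and the rank of $T-1$ is at most the number of clusters of even size.

By the nilpotent orbit theorem [Sm], the period matrix in a suitable symplectic basis is
$$Z(t)=\frac{\log t}{2\pi i}\,N+Z_0(t),$$
where $Z_0$ is holomorphic at $0$ and $N$ has the same rank as $T-1$. A positive harmonic function on a punctured disc extends superharmonically to the disc. Hence $\operatorname{Im}Z$ is bounded below near $0$ by a fixed positive definite matrix.

In orthonormal bases $\theta_4$ is a constant multiple of $(\operatorname{Im}Z)^{-1/2}\,Z'\,(\operatorname{Im}Z)^{-1/2}$. The minors of $Z'=N/(2\pi it)+Z_0'$ have poles of order at most $\operatorname{rank}N$. This gives the claim. ∎

We now combine the three period maps.

**5.3 Proposition.** *Let $f:\mathbb C\to\overline M_{0,8}$ be a holomorphic map whose image is not contained in $B$. If all multiplicities of all $f^*\delta_S$ are even, then $f$ is constant.*

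*Proof.* Assume that $f$ is not constant. With the weights $(w_2,w_3,w_4)=(4,1,2)$ we define, outside the discrete set $f^{-1}(B)$,
$$\Psi=\prod_{k=2}^4\Bigl(\|\Lambda^{r_k}\theta_k\|\;h_k^{29/30}\Bigr)^{w_k},\qquad R=\sum_{k=2}^4w_kr_k.$$
By the definition of the $r_k$, the function $\Psi$ does not vanish identically.

For $s=2,3,4$ respectively, the table gives
$$28\sum_kw_k\gamma_k(s)=38,\ 51,\ 88,\qquad 14\sum_kw_k\nu_k(s)=35,\ 49,\ 84.$$
Each number of the first triple still exceeds the corresponding number of the second after multiplication by $29/30$. Thus
$$c(s)=\sum_kw_k\Bigl(\frac{29}{30}\gamma_k(s)-\frac12\nu_k(s)\Bigr)>0\qquad(s=2,3,4).$$

Let $t_0\in f^{-1}(B)$. Since $m_S\ge2$ for every cluster, Lemmas 5.1 and 5.2 give, for every $\varepsilon>0$,
$$\Psi=O\bigl(|t-t_0|^{\sum_Sm_Sc(|S|)-\varepsilon}\bigr).$$
So $\Psi$ extends by zero to a continuous function on $\mathbb C$.

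Where $\Psi>0$, it is smooth, and Lemma 4.1 gives
$$\partial\bar\partial\log\Psi\ge\frac1{30}\sum_kw_k\|\theta_k\|^2 .$$
The $h_k$ are bounded, so $\Psi$ is at most a constant times $\max_k\|\theta_k\|^R$. Hence $\mu=\Psi^{1/R}$ satisfies
$$\partial\bar\partial\log\mu\ge c_0\,\mu^2$$
with a constant $c_0>0$, wherever $\mu>0$.

Ahlfors' lemma [Ah], applied to the disc of radius $\ell$ around any point $t$, gives $\mu(t)\le c_0^{-1/2}/\ell$. Letting $\ell\to\infty$ we obtain $\mu\equiv0$. This is a contradiction. ∎

## 6. The hyperbolicity theorems

**6.1 Theorem.** *Let $K$ be the function field of a compact Riemann surface of genus $g$, and let $x_1,\dots,x_N\in K$ be a non-trivial square set with $N\ge6$. Then $g\ge2$, and for all distinct $i,j,k$*
$$\deg\frac{x_i-x_k}{x_j-x_k}\le\frac{104}3\,(g-1).$$
*The largest size of a non-trivial square set in a complex function field of genus at most one is exactly five.*

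*Proof.* Any three elements lie in a subset of six. This subset defines a map $f$ to $\overline M_{0,7}$ with even boundary multiplicities. The quotient in the statement is the cross-ratio of $x_i,x_j,x_k,\infty$. The three boundary points of $\overline M_{0,4}$ pull back to a reduced part of $B$. Hence three times the degree of this cross-ratio is at most $b_2+b_3$.

For $g\ge1$, Proposition 3.2 gives the inequality. For $g=1$ it shows that all these quotients are constant, so the set would be trivial. The case $g=0$ reduces to $g=1$, since $\mathbb C(t)$ embeds in an elliptic function field. The last statement follows with Example 1.2. ∎

**6.2 Theorem.** *Every square set of at least seven meromorphic functions on $\mathbb C$ is trivial.*

*Proof.* We apply Proposition 5.3 to each subset of seven elements. It shows that all quotients $(x_i-x_k)/(x_j-x_k)$ are constant. ∎

**6.3 Theorem.** *For $n\ge7$ the boundary of $Y_n$ contains the image of every non-constant rational map from an abelian variety to $Y_n$. In particular, it contains all rational and elliptic curves. For $n\ge8$ it contains the image of every non-constant holomorphic map $\mathbb C\to Y_n$.*

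*Proof.* The last statement follows from Theorem 6.2 and the dictionary in Sect. 1.

Let $A\dashrightarrow Y_n$ be a non-constant rational map from an abelian variety whose image is not contained in the boundary. Some quotient $(x_i-x_k)/(x_j-x_k)$ pulls back to a non-constant function on $A$. Let $D$ be its polar divisor. We choose a smooth curve $C\subset A$ with $D\cdot C>0$.

For an integer $\ell\ge1$ and a general $a\in A$, consider the map $C\to A$, $c\mapsto a+\ell c$. It avoids the indeterminacy locus, and its image in $Y_n$ is not contained in the boundary. On $C$ our function then has degree $\ell^2\,D\cdot C$. For large $\ell$ this contradicts Theorem 6.1. ∎

Lang's arithmetic conjecture [La] states that a variety over a number field has only finitely many rational points outside the Zariski closure of the images of non-constant rational maps from abelian varieties. If it holds for $Y_7$, then by Theorem 6.3 each number field contains only finitely many square sets of six elements, up to affine transformations.

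We end with the consequence for level structures.

**6.4 Corollary.** *Let $K$ be a complex function field of genus at most one, or the field of meromorphic functions on $\mathbb C$. A hyperelliptic curve of genus at least three over $K$ is isotrivial if all $4$-torsion points of its Jacobian $J$ are $K$-rational.*

*Proof.* The permutations of the Weierstrass points act faithfully on $J[2]$. So these points are rational, and the curve has an equation
$$w^2=\prod_{i=1}^N(z-x_i),\qquad x_i\in K,$$
with odd $N\ge7$.

For each $i$, the descent homomorphism $J(K)\to K^*/K^{*2}$ given by $z-x_i$ sends the class of $(x_j,0)-\infty$ to $x_j-x_i$ for $j\ne i$, see [Sc]. This class has order two, so by assumption it lies in $2J(K)$. Hence the $x_i$ form a square set. It is trivial by Theorem 6.1 or Theorem 6.2. ∎
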